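# The mean value Laplacian under a lower Ricci bound: exact identification and a universal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every RCD(K,N) space, the strong $L^2$ limit of the symmetrized asymptotic mean value operators is a dimensional constant times the Laplacian, with the same domain. After a dimension-free normalization, ball and Gaussian averaging operators of scale $r$ approximate the Laplacian in the norm-resolvent sense with error $O(r)$. The constant does not depend on volume, injectivity radius, collapsing or singularities. We deduce a uniform convergence rate for graph Laplacians of random samples, and a Hölder form of the Cheeger–Colding spectral continuity theorem.

## 1. Introduction

Let $(X,d,m)$ be a metric measure space. Write $dx$ for $dm(x)$, $V_r(x)=m(B_r(x))$, and $\delta f=\delta f(x,y)=f(y)-f(x)$. Set
$$
\Delta_rf(x)=\frac1{r^2}\int_{B_r(x)}\frac{\delta f}{V_r(x)}\,dy,\qquad
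\Delta_r^\dagger f(x)=\frac1{r^2}\int_{B_r(x)}\frac{\delta f}{V_r(y)}\,dy,\qquad
\tilde\Delta_r=\frac{\Delta_r+\Delta_r^\dagger}2 .
$$
The limits of $\Delta_r$ and $\tilde\Delta_r$ as $r\to0$ are the asymptotic mean value Laplacians of Minne and Tewodrose [MT]. The operators are also continuum versions of graph Laplacians. Two questions arise, both in metric geometry and in manifold learning [BQWZ]. Does the limit recover the Laplacian of a singular space? What geometry controls the error?

### Known results

- **Smooth manifolds.** Dias and Tewodrose [DT] proved spectral convergence of $\tilde\Delta_r$ on compact manifolds with boundary, and $L^2$ convergence for smooth Neumann functions. Rates for related operators on closed manifolds are proved in [LM, BIK1, GGHS, GLV]. Their constants depend on finer geometry, such as sectional curvature and injectivity radius.
- **Singular spaces.** Gigli and Tyulenev [GTy] proved convergence of the associated energies for each fixed Sobolev function on an RCD space. This gives distributional convergence of $\tilde\Delta_rf$; see [AKS], which also treats $\Delta_r$ on non-collapsed spaces with vanishing metric measure boundary. Qualitative variational convergence of such energies is studied in [KS, AB]. Dias [Di] proved $L^p$ convergence of $\Delta_r$ on spaces that are smooth off a small set, assuming control of the full curvature tensor and the injectivity radius near that set.
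- **Lower Ricci bounds.** Inagaki [In] estimated graph Laplacian eigenvalues on non-collapsed $n$-manifolds and their limits. His error is $r^{n/(n+2)}$ plus two geometric terms, and it requires a lower volume bound. As he notes, it does not give convergence on a two-dimensional spindle.
- **Fixed $r$.** Burago–Ivanov–Kurylev [BIK2] and Divol [Dv] proved stability of the spectrum under perturbation and sampling on very general spaces. Their general theorems do not address the limit $r\to0$.

### New results

Throughout, $X$ is an RCD$(K,N)$ space with $1<N<\infty$, full support, and more than one point. Examples are complete manifolds with Ricci curvature bounded below, their possibly collapsed limits, Alexandrov spaces, and convex bodies.

Let $\Delta\le0$ be the Laplacian of $X$ (the Neumann Laplacian if there is a boundary), and let $n$ be the essential dimension. Unlabelled norms are $L^2$ norms or operator norms on $L^2$. Put
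$$
\kappa=\max(0,-K),\qquad c_n=\frac1{2(n+2)},\qquad \|f\|_*^2=\|\Delta f\|^2+\kappa\|\nabla f\|^2 .
$$
For compact $X$, let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$.

**Theorem A (identification).**

(a) *For every $f\in\operatorname{Dom}\Delta$, strongly in $L^2$ as $r\to0$,*
$$
\tilde\Delta_rf\to c_n\Delta f,\qquad \Delta_rf\to c_n\,(2\Delta f-\operatorname{tr}\nabla^2f).
$$

(b) *If $f\in L^2$ and $\liminf_{r\to0}\|\tilde\Delta_rf\|<\infty$, then $f\in\operatorname{Dom}\Delta$.*

(c) *If $X$ is compact, then $\tilde\Delta_r\to c_n\Delta$ in the norm-resolvent sense. In particular, eigenvalues and eigenspaces converge.*

By [BGHZ, BG, Re], the two limits in (a) agree for all $f$ exactly when $m$ is a multiple of $\mathcal H^n$.

The constant $c_n$ jumps when spaces collapse, so Theorem A cannot hold uniformly in $X$. A change of normalization removes this obstruction. For a Borel function $\eta\ge0$ on $[0,\infty)$, put $\psi(s)=\int_s^\infty t\eta(t)\,dt$. Call $\eta$ *admissible* with constant $A$ if
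$$
A^{-1}1_{[0,1/2]}(s)\le\eta(s)\le Ae^{-s^2/A},\qquad \psi\le A\eta .
$$
Define
$$
k(x,y)=\eta\Big(\frac{d(x,y)}r\Big),\quad p(x,y)=\psi\Big(\frac{d(x,y)}r\Big),\quad Z(x)=\int p(x,y)\,dy,\quad w=\frac1Z,
$$
$$
L_ru(x)=\frac1{r^2}\int k\,\big(w(x)+w(y)\big)\,\delta u\,dy,\qquad
E_r(u)=\frac1{r^2}\iint k\,w(x)(\delta u)^2\,dx\,dy .
$$
Then $L_r$ is bounded and self-adjoint, and $E_r(u)=-\langle L_ru,u\rangle$. The definition does not involve the dimension.

The main examples are the *Gaussian kernel* $\eta=\psi=e^{-s^2/2}$ and the *ball kernel* $\eta=1_{[0,1)}$, for which $\psi=\frac12(1-s^2)_+$. For the ball kernel on $\mathbb R^n$ one has $L_r=c_n^{-1}\tilde\Delta_r$.

**Theorem B (universal rate).** *Let $\eta$ be admissible. There are $c,C>0$, depending only on $N$ and $A$, such that the following hold whenever $\kappa r^2\le1$.*

(a) *For $f\in\operatorname{Dom}\Delta$ and $u\in L^2$,*
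$$|\langle L_rf-\Delta f,u\rangle|\le Cr\,\|f\|_*\,E_r(u)^{1/2}.$$

(b) *For every $\lambda>0$,*
$$\big\|\lambda(\lambda-L_r)^{-1}-\lambda(\lambda-\Delta)^{-1}\big\|\le Cr\sqrt{\lambda+\kappa}.$$

(c) *Let $X$ be compact, and let $\lambda_0(r)\le\lambda_1(r)\le\cdots$ be the min-max values of $-L_r$. If $j\ge1$ and $r\sqrt{\lambda_j+\kappa}\le c$, then $\lambda_j(r)$ is an isolated eigenvalue and*
$$\Big|\frac{\lambda_j(r)}{\lambda_j}-1\Big|\le Cr\sqrt{\lambda_j+\kappa}.$$

To my knowledge, this uniformity is new even for smooth closed manifolds.

Given points $x_1,\dots,x_M$ with distances $d_{il}$, define the graph Laplacian
$$
(\hat Lu)_i=\sum_{l:\,d_{il}<r}\Big(\frac1{\zeta_i}+\frac1{\zeta_l}\Big)(u_l-u_i),\qquad \zeta_i=\frac12\sum_l(r^2-d_{il}^2)_+ .
$$
Let $\hat\lambda_0\le\dots\le\hat\lambda_{M-1}$ be the eigenvalues of $-\hat L$.

**Theorem C (random samples).** *There are $c,C>0$ depending only on $N$ with the following property. Let $X$ be compact with $m(X)=1$, and let $x_1,\dots,x_M$ be independent with law $m$, where $M\ge2$. For $\alpha\in(0,1)$ put*
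$$
v=\min_XV_r,\qquad \varepsilon=\sqrt{\frac{\log(M/\alpha)}{Mv}},\qquad \tau_j=\varepsilon+r\sqrt{\lambda_j+\kappa}.
$$
*With probability at least $1-\alpha$, every $j\ge1$ with $\tau_j\le c$ satisfies $j<M$ and $|\hat\lambda_j/\lambda_j-1|\le C\tau_j$.*

A diameter bound gives $v\gtrsim r^N$. Taking $\alpha=1/M$ and $r=(\log M/M)^{1/(N+2)}$ then gives relative error
$$O\Big((1+\sqrt{\lambda_j})\,(\log M/M)^{1/(N+2)}\Big),$$
uniformly over RCD$(K,N)$ spaces of bounded diameter. Up to a logarithm, the sampling term $\varepsilon$ is the one Divol [Dv] obtained for continuous kernels under a spectral gap assumption. No gap is needed here.

**Theorem D (Hölder continuity of the spectrum).** *There are $c,C>0$ depending only on $N$ with the following property. Let $X,Y$ be compact RCD$(K,N)$ spaces and let $\varepsilon>0$, $\beta\ge0$. Suppose a measure $\pi$ on $X\times Y$ has marginals satisfying*
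$$e^{-\beta}m_X\le\pi_X\le m_X,\qquad e^{-\beta}m_Y\le\pi_Y\le m_Y,$$
*and that $|d_X(x,x')-d_Y(y,y')|\le\varepsilon$ for all $(x,y),(x',y')\in\operatorname{supp}\pi$. If $j\ge1$ and*
$$\tau:=\beta+\varepsilon^{1/2}(\lambda_j(X)+\kappa)^{1/4}\le c,$$
*then $|\lambda_j(Y)/\lambda_j(X)-1|\le C\tau$.*

Measured Gromov–Hausdorff convergence provides such measures $\pi$ with $\varepsilon,\beta\to0$ [BIK2, §4]. So Theorem D quantifies the spectral continuity conjectured by Fukaya and proved in [CC2, GMS].

**Scope.** I do not claim that the exponents in Theorems B(c), C and D are optimal. On a fixed smooth closed manifold the bias is $O(r^2)$, with a constant depending on the manifold. Manifolds with non-convex boundary, which [DT] allows, are not RCD spaces and are not covered.

**Method.** The core is the exact identity (3.1). It writes $L_rf-\Delta f$ as the nonlocal divergence of a flux that Bochner's inequality controls. Balls are never compared with Euclidean balls in this argument, which is why collapsing does not matter.

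The companion kernel $\psi$ appears as an interpolation kernel in [BIK1, GGHS]. Controlling distances along a gradient field through the segment inequality [CC1] and an integral Hessian bound is an idea from [CN, De]. The cancellation is in the spirit of the DiPerna–Lions commutator lemma.

## 2. Preliminaries

Assume $\kappa r^2\le1$. Write $V=V_r$, $d=d(x,y)$ and $d_x=d(x,\cdot)$. Constants $c,C$ depend only on $N$ and $A$.

### Cited facts

**(F1) Bishop–Gromov** [St]. The space $X$ is proper and geodesic. The function $s\mapsto V_s(x)$ is locally Lipschitz on $(0,\infty)$, with
$$\partial_s\log V_s\le N/s+\sqrt{N\kappa}.$$
Hence $\log V_s$ is $(N/s+\sqrt{N\kappa})$-Lipschitz on $X$. Also $V_{sr}\le Ce^{Cs}V$ for all $s$, and $V_{sr}\ge cs^NV$ for $s\le1$.

**(F2) Measure contraction** [GRS, St]. For every $x$, almost every $y$ is joined to $x$ by a unique geodesic $\gamma_{xy}:[0,1]\to X$. For Borel $h\ge0$ and $0<t\le1$,
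$$\int h(\gamma_{xy}(t))\,t^Ne^{-\sqrt{N\kappa}\,d}\,dy\le\int h .$$

**(F3) Calculus** [Gi]. A *test function* is a bounded Lipschitz $f\in\operatorname{Dom}\Delta$ with $\Delta f\in W^{1,2}$. Test functions form a core for $\Delta$. Every $f\in\operatorname{Dom}\Delta$ has a Hessian, and $\|\nabla^2f\|\le\|f\|_*$. Finite sums $\sum g_i\,du_i\otimes du_i$ with $g_i,u_i$ test functions are dense among symmetric $L^2$ tensors.

**(F4) Second-order differentiation** [GTa]. Let $(\mu_t)$ be a $W_2$-geodesic whose endpoints have bounded densities and compact supports, and let $f$ be a test function. Then $t\mapsto\int f\,d\mu_t$ is $C^2$, with derivatives
$$\int\langle\nabla f,\nabla\phi_t\rangle\,d\mu_t\quad\text{and}\quad\int\nabla^2f(\nabla\phi_t,\nabla\phi_t)\,d\mu_t.$$
Here $(t-s)\phi_t$ is a Kantorovich potential from $\mu_t$ to $\mu_s$ for some $s\ne t$.

**(F5) Structure** [MN, BS]. For almost every $x$, the spaces $(X,d/r,m/V_r(x),x)$ converge as $r\to0$ to $\mathbb R^n$ with a multiple of Lebesgue measure, in the pointed measured Gromov–Hausdorff sense. The tangent module has dimension $n$, so $|\operatorname{tr}T|\le\sqrt n\,|T|$. These facts are not used in Theorems B–D.

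### A segment inequality

Fix a sufficiently large $C_0=C_0(N)$. For Borel $a\ge0$ on $[0,\infty)$ and $h$ on $X$, put
$$
[a]=\sup_{[0,1/2)}a+\int_{1/2}^\infty a(s)e^{C_0s}ds,\qquad \bar h(x,y)=\int_0^1h(\gamma_{xy}(t))\,dt,
$$
$$
P_{a,t}h(x)=\frac1{V(x)}\int a(d/r)\,h(\gamma_{xy}(t))\,dy .
$$

**Lemma 1.** *For $t\in[0,1]$, the operator $P_{a,t}$ has norm at most $C[a]$ on $L^1$, $L^2$ and $L^\infty$. For $h\in L^2$, we have $\|P_{a,t}h-hP_{a,t}1\|\to0$ as $r\to0$. This is uniform in $t$ and in all $a$ supported in $[0,1]$ with $[a]$ bounded. The same statements hold with $\bar h$ in place of $h(\gamma_{xy}(t))$.*

*Proof.* Let $z\in X$ and $t\in[\frac12,1]$. By (F1), the image of $m$ under $x\mapsto s=d(x,z)/(tr)$ gives mass at most $V(z)$ to $[0,\frac12)$, and has density at most $Ce^{Cs}V(z)$ on $[\frac12,\infty)$. The case $t=1$ gives the $L^\infty$ bound.

Let $h\ge0$ and $t\ge\frac12$. Apply (F2) with $z=\gamma_{xy}(t)$, and use $V(z)\le e^{Cs}V(x)$:
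$$
\int P_{a,t}h\le C\int\frac{h(z)}{V(z)}\int a(s)e^{Cs}\,dx\,dz\le C[a]\int h .
$$
For $t<\frac12$, use $V(y)\le e^{Cd/r}V(x)$ and exchange $x$ and $y$. Cauchy–Schwarz now gives the $L^2$ bound.

The convergence is clear for $h\in C_c(X)$ and follows in general by density. Integrating in $t$ gives the last assertion. ∎

### Taylor's formula along geodesics

**Lemma 2.** *Let $f$ be a test function and $\varphi(t)=f(\gamma_{xy}(t))$. For a.e. $x$ and a.e. $y$, we have $\varphi\in W^{2,1}(0,1)$ and $\varphi'(1)=\langle\nabla f,\nabla d_x^2/2\rangle(y)$. Moreover, for a.e. $t$,*
$$
\varphi'(t)=d\,\langle\nabla f,\nabla d_x\rangle(\gamma_{xy}(t)),\qquad
\varphi''(t)=d^2\,\nabla^2f(\nabla d_x,\nabla d_x)(\gamma_{xy}(t)).
$$

*Proof.* Fix $x$, and call the two right-hand sides $\xi_t(y)$ and $\chi_t(y)$. Let $U$ be a bounded set of positive measure, and let $\mu_t$ be the image of $m|_U/m(U)$ under $y\mapsto\gamma_{xy}(t)$.

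This is a $W_2$-geodesic starting from the Dirac mass at $x$. By (F2), its densities are bounded for $t$ away from $0$. For $s<t$, a Kantorovich potential from $\mu_t$ to $\mu_s$ is $(1-s/t)d_x^2/2$. So by (F4), $\int_U\varphi(t)\,dy$ is $C^2$ on $(0,1]$, with derivatives $\int_U\xi_t$ and $\int_U\chi_t$.

Since $U$ is arbitrary, for each $t>0$ and a.e. $y$,
$$
\xi_t=\xi_1-\int_t^1\chi_s\,ds,\qquad \varphi(t)=\varphi(1)-(1-t)\xi_1+\int_t^1(s-t)\chi_s\,ds .
$$
By continuity in $t$, for a.e. $y$ the second identity holds for all $t>0$. This proves the formulas. Finally, $\int_0^1|\varphi''|\le d^2\,\overline{|\nabla^2f|}$, which is finite for a.e. pair by Lemma 1. ∎

Define the jointly measurable function $\rho=\rho_f$ by
$$
r^2\rho(x,y)=\int_0^1t\varphi''(t)\,dt,\qquad\text{so that}\qquad r^2\rho(y,x)=\int_0^1(1-t)\varphi''(t)\,dt .
$$
Write $Dg=\langle\nabla f,\nabla g\rangle$. Lemma 2 gives
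$$
D(d_x^2/2)(y)=\delta f+r^2\rho(x,y),\qquad |\rho(x,y)|,\ |\rho(y,x)|\le (d/r)^2\,\overline{|\nabla^2f|}. \tag{2.1}
$$

### Integration by parts

Besides admissible kernels, we use the *shell kernels*
$$\eta_\epsilon(s)=(\epsilon s)^{-1}1_{[1-\epsilon,1)}(s),\qquad 0<\epsilon\le\tfrac12.$$
They satisfy $[\eta_\epsilon]\le C$ and $\psi_\epsilon\le1_{[0,1]}$.

For either type of kernel, $Z=\int_0^\infty s\eta(s)V_{sr}\,ds$. By (F1), $Z$ is therefore locally Lipschitz, with
$$
cV\le Z\le CV,\qquad \operatorname{lip}Z\le CV/r. \tag{2.2}
$$

**Lemma 3.** *Let $f$ be a test function, and let $\eta$ be admissible or a shell kernel. Let $g$ be locally Lipschitz, with $g$ and $|\nabla g|$ of at most exponential growth. Then for a.e. $x$,*
$$
\frac1{r^2}\int k\,\delta f\,g(y)\,dy=\int p\,(Dg+g\Delta f)(y)\,dy-\int k\,\rho(x,y)g(y)\,dy, \tag{2.3}
$$
$$
\frac1{r^2}\int k\,\delta f\,dy=DZ(x)+\int k\,\rho(y,x)\,dy . \tag{2.4}
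$$
*Consequently,*
$$
DZ(x)=\int p\,\Delta f(y)\,dy-\int k\,\big(\rho(x,y)+\rho(y,x)\big)\,dy,\qquad \|DZ/V\|\le C\|f\|_* . \tag{2.5}
$$

*Proof.* Since $\psi'(s)=-s\eta(s)$, the chain rule and (2.1) give
$$D\big(p(x,\cdot)\big)=-k\,\big(r^{-2}\delta f+\rho(x,\cdot)\big).$$
The function $\Phi=p(x,\cdot)g$ lies in $W^{1,2}$, so $\int D\Phi=-\int\Phi\,\Delta f$. This is (2.3).

Now take $g$ with compact support and integrate (2.3) in $x$. The first term on the right becomes $\int Z(Dg+g\Delta f)=-\int g\,DZ$. Exchange the names of $x$ and $y$ in the other two terms. The result is (2.4) tested against $g$.

Combining (2.4) with (2.3) for $g=1$ gives the identity in (2.5). The bound follows from (2.1), Lemma 1 and (F3). ∎

## 3. Proof of Theorem B

**(a)** By (F3) we may assume that $f$ is a test function. Put $\sigma=\Delta f-DZ/Z$. By (2.2) and (2.5), $\|\sigma\|\le C\|f\|_*$. Also
$$w\,DZ=\Delta f-\sigma,\qquad Dw+w\Delta f=w\sigma .$$
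Apply (2.4) to the part of $L_rf$ containing $w(x)$. Apply (2.3) with $g=w$ to the part containing $w(y)$. This gives
$$
L_rf(x)=\Delta f(x)-\sigma(x)+w(x)\int k\,\rho(y,x)\,dy+\int w(y)\big(p\,\sigma(y)-k\,\rho(x,y)\big)\,dy .
$$
The normalization $w=1/Z$ means that $\sigma(x)=\int w(x)\,p\,\sigma(x)\,dy$. Hence
$$
\boxed{\;L_rf(x)-\Delta f(x)=\int\big(F(x,y)-F(y,x)\big)\,dy,\qquad F(x,y)=w(x)\big(k\,\rho(y,x)-p\,\sigma(x)\big).\;} \tag{3.1}
$$
It follows that $\langle L_rf-\Delta f,u\rangle=-\iint F\,\delta u$. Since $p\le Ak$, Cauchy–Schwarz bounds the absolute value of this by
$$
rE_r(u)^{1/2}\Big(\iint w(x)\,k\,\big(|\rho(y,x)|+A|\sigma(x)|\big)^2\,dx\,dy\Big)^{1/2}.
$$
By (2.1) and Jensen's inequality, $\rho(y,x)^2\le(d/r)^4\,\overline{|\nabla^2f|^2}$. Apply Lemma 1 with $a(s)=s^4\eta(s)$ and with $a=\eta$. The double integral is at most $C(\|\nabla^2f\|^2+\|\sigma\|^2)\le C\|f\|_*^2$. This proves (a).

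**(b)** Let $g\in L^2$, $f=\lambda(\lambda-\Delta)^{-1}g$ and $e=\lambda(\lambda-L_r)^{-1}g-f$. Then $(\lambda-L_r)e=L_rf-\Delta f$. Part (a) with $u=e$ gives
$$
\lambda\|e\|^2+E_r(e)\le Cr\|f\|_*E_r(e)^{1/2}\le E_r(e)+C^2r^2\|f\|_*^2 .
$$
The spectral theorem gives $\|f\|_*^2\le\lambda(\lambda+\kappa)\|g\|^2$. This proves (b).

**(c)** The max-min values of a bounded self-adjoint operator are 1-Lipschitz in the operator norm. So (b) gives, for all $j$ and all $\lambda>0$,
$$
\Big|\frac\lambda{\lambda+\lambda_j(r)}-\frac\lambda{\lambda+\lambda_j}\Big|\le Cr\sqrt{\lambda+\kappa}. \tag{3.2}
$$
Taking $\lambda=\lambda_j$ yields the estimate.

Up to a Hilbert–Schmidt operator, $-r^2L_r$ is multiplication by
$$q(x)=\int k\,\big(w(x)+w(y)\big)\,dy\ge 1/A .$$
So the essential spectrum of $-L_r$ lies in $[1/(Ar^2),\infty)$. For small $c$, the value $\lambda_j(r)$ lies below it and is an isolated eigenvalue. ∎

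## 4. Proof of Theorem A

Let $\eta$ range over the ball kernel and all shell kernels, and put $\theta=Z/V\le1$. Write $\Phi\approx\Psi$ if $\|\Phi-\Psi\|\to0$ as $r\to0$, uniformly over these kernels. By Lemma 1,
$$
\frac1V\int p\,h(y)\,dy\approx\theta h\qquad(h\in L^2). \tag{4.1}
$$
In Steps 1–3, $f$ is a fixed test function.

**Step 1: the averaged remainder.** We claim that
$$
\frac1V\int k\,\rho(x,y)\,dy\approx\frac\theta2\operatorname{tr}\nabla^2f\approx\frac1V\int k\,\rho(y,x)\,dy . \tag{4.2}
$$
Let $u$ be a test function. Apply (2.3) to $u$, once with $g=u$ and once with $g=1$, and combine:
$$
\frac1{r^2}\int k\,(\delta u)^2dy=\int p\,|\nabla u|^2(y)\,dy+\int\big(p\,\Delta u(y)-k\,\rho_u\big)\,\delta u\,dy .
$$
For $d\le r$ we have $|\delta u|\le r\operatorname{Lip}u$. So Lemma 1 and (4.1) give
$$
\frac1{r^2V}\int k\,(\delta u)^2dy\approx\theta|\nabla u|^2. \tag{4.3}
$$

Now let $T=\sum g_i\,du_i\otimes du_i$ be as in (F3). Put $\gamma=\gamma_{xy}$ and $\varphi_i=u_i\circ\gamma$. Lemma 2 gives, almost everywhere,
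$$
\Big|\varphi''-\sum(g_i\circ\gamma)(\varphi_i')^2\Big|\le d^2\,|\nabla^2f-T|\circ\gamma,
$$
$$
|\varphi_i'-\delta u_i|\le d^2\,\overline{|\nabla^2u_i|},\qquad |g_i\circ\gamma-g_i(x)|\le d\,\overline{|\nabla g_i|}.
$$
Also $|\varphi_i'|$ and $|\delta u_i|$ are at most $d\operatorname{Lip}u_i$. Hence for $d\le r$, both $\rho(x,y)$ and $\rho(y,x)$ differ from $\frac1{2r^2}\sum g_i(x)(\delta u_i)^2$ by at most
$$\overline{|\nabla^2f-T|}+r\bar h,\qquad\text{where } h=C_T\sum\big(|\nabla^2u_i|+|\nabla g_i|\big)\in L^2$$
and $C_T$ depends on the functions $g_i,u_i$.

Since $\operatorname{tr}T=\sum g_i|\nabla u_i|^2$, Lemma 1 and (4.3) show that the $L^2$ errors in (4.2) are at most $C\|\nabla^2f-T\|+o(1)$, uniformly in $\eta$. Letting $T\to\nabla^2f$ proves (4.2).

**Step 2: the derivative of the volume.** We claim that
$$
\|D\log V_r\|\le C\|f\|_*,\qquad D\log V_r\to\Delta f-\operatorname{tr}\nabla^2f\quad\text{in }L^2. \tag{4.4}
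$$
For the shell kernels, (2.5), (4.1) and (4.2) give
$$DZ_\epsilon/V\approx\theta_\epsilon\,(\Delta f-\operatorname{tr}\nabla^2f).$$
Fix $r$ and let $\epsilon\to0$. Then $Z_\epsilon=\epsilon^{-1}\int_{1-\epsilon}^1V_{sr}\,ds\to V$ locally uniformly, and $\theta_\epsilon\to1$.

The functions $DZ_\epsilon/V$ are bounded in $L^2$ by (2.5). Integrating by parts against compactly supported Lipschitz functions shows that they converge weakly to $DV/V$. Our estimates are uniform in $\epsilon$, so weak lower semicontinuity of the norm gives (4.4).

**Step 3: proof of (a).** Use the ball kernel. By (F5), for a.e. $x$,
$$
\theta(x)=\int_0^1s\,\frac{V_{sr}(x)}{V_r(x)}\,ds\to\frac1{n+2},\qquad
\omega_r(x):=\sup_{y\in B_r(x)}\Big|\frac{V(x)}{V(y)}-1\Big|\to0 .
$$
Both quantities are uniformly bounded. Taking $g=1$ and $g=1/V$ in (2.3) gives
$$
\Delta_rf(x)=\int\frac{p\,\Delta f(y)-k\,\rho(x,y)}{V(x)}\,dy,
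$$
$$
\Delta_r^\dagger f(x)=\int\frac{p\,(\Delta f-D\log V)(y)-k\,\rho(x,y)}{V(y)}\,dy .
$$
By (4.1) and (4.2), $\Delta_rf\to\frac1{n+2}\big(\Delta f-\frac12\operatorname{tr}\nabla^2f\big)$.

In the second formula, (4.4) and Lemma 1 let us replace $\Delta f-D\log V$ by $\operatorname{tr}\nabla^2f$. Replacing $V(y)$ by $V(x)$ then causes an error of at most
$$\omega_r(x)\cdot\frac1{V(x)}\int_{B_r(x)}\Big(|\operatorname{tr}\nabla^2f|(y)+\overline{|\nabla^2f|}\Big)\,dy.$$
The second factor converges in $L^2$ by Lemma 1, so the product tends to $0$ in $L^2$. Now (4.1) and (4.2) give $\Delta_r^\dagger f\to c_n\operatorname{tr}\nabla^2f$. Hence $\tilde\Delta_rf\to c_n\Delta f$.

The same two formulas give $\|\Delta_rf\|+\|\Delta_r^\dagger f\|\le C\|f\|_*$. For fixed $r$ both operators are bounded on $L^2$, and test functions form a core. So this bound, and then the limits, extend to $\operatorname{Dom}\Delta$.

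**Step 4: proof of (b).** For $g\in\operatorname{Dom}\Delta$, part (a) gives
$$c_n|\langle f,\Delta g\rangle|=\lim_{r\to0}|\langle\tilde\Delta_rf,g\rangle|\le\|g\|\liminf_{r\to0}\|\tilde\Delta_rf\|.$$
Since $\Delta$ is self-adjoint, $f\in\operatorname{Dom}\Delta$.

**Step 5: proof of (c).** Put $G_r=(1-\tilde\Delta_r)^{-1}$, $G=(1-c_n\Delta)^{-1}$ and $J=\lambda(\lambda-\Delta)^{-1}$. By (a),
$$G_r-G=G_r(\tilde\Delta_r-c_n\Delta)G\to0\quad\text{strongly}.$$
Since $J$ is compact, $\|J(G_r-G)\|=\|(G_r-G)J\|\to0$.

By (2.2), $E_r(u)\le-C\langle\tilde\Delta_ru,u\rangle$, so $E_r(G_rg)\le C\|g\|^2$. The spectral theorem for $L_r$ and Theorem B(b) give
$$\|(1-J)u\|\le\lambda^{-1/2}E_r(u)^{1/2}+Cr\sqrt{\lambda+\kappa}\,\|u\|.$$
Apply this to $u=G_rg$, and note that $\|(1-J)G\|\le C\lambda^{-1/2}$. We obtain $\limsup_{r\to0}\|G_r-G\|\le C\lambda^{-1/2}$. Let $\lambda\to\infty$. ∎

## 5. Proof of Theorem C

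We use the ball kernel. We may assume that $\varepsilon$ is small and $\kappa r^2\le1$. Let $\hat m$ be the empirical measure; the sample points are almost surely distinct.

For $\mu\in\{m,\hat m\}$, define $E_\mu$ and $L_\mu$ like $E_r$ and $L_r$, integrating against $\mu$ but keeping the weight $w=1/Z$ computed from $m$. Let $\lambda_j(\mu)$ be the min-max values of $E_\mu$ on $L^2(\mu)$, with $\lambda_j(\hat m)=\infty$ for $j\ge M$.

The function $q$ of Section 3 satisfies $c\le q\le C$. By (F1) and (2.2), $\log w$ and $\log q$ are $(C/r)$-Lipschitz. Put
$$
b(x,z)=\frac{k(x,z)\,(w(x)+w(z))}{q(x)},\qquad s_\mu(x)=\int b(x,z)\,d\mu(z),
$$
$$
\Theta_\mu(z_1,z_2)=\int b(x,z_1)b(x,z_2)\,d\mu(x),
$$
$$
\Gamma_\mu(z_1,\dots,z_4)=\iint k(x,y)w(x)\,b(x,z_1)b(y,z_2)b(x,z_3)b(y,z_4)\,d\mu(x)\,d\mu(y).
$$
Note that $s_m=1$. The functions $\Theta_\mu$ and $\Gamma_\mu$ vanish unless the $z_i$ are at mutual distances less than $3r$.

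**Lemma 4.** *With probability at least $1-\alpha$, the following hold at all points:*
$$
\Big|\frac{\int p(x,y)\,d\hat m(y)}{Z(x)}-1\Big|+\Big|\frac{\hat m(B_{r/4}(x))}{V_{r/4}(x)}-1\Big|+|s_{\hat m}(x)-1|\le C\varepsilon, \tag{5.1}
$$
$$
|\Theta_{\hat m}-\Theta_m|\le C\varepsilon V(z_1)^{-1},\qquad|\Gamma_{\hat m}-\Gamma_m|\le C\varepsilon V(z_1)^{-3}. \tag{5.2}
$$

*Proof.* Put $t=C_1\log(M/\alpha)$, with $C_1=C_1(N)$ chosen below, and let $B=B_{5r}(z)$. For a fixed function $G$ with $|G|\le1_B$, Bernstein's inequality gives, with probability at least $1-2e^{-t}$,
$$
\Big|\int G\,d(\hat m-m)\Big|\le C\Big(\sqrt{t\,m(B)/M}+t/M\Big)\le C\varepsilon V(z).
$$
The same holds conditionally on one sample point, since the extra error is at most $2/M\le C\varepsilon v$.

For a function of two variables with $|G|\le1_{B\times B}$, write
$$\hat m\otimes\hat m-m\otimes m=\hat m\otimes(\hat m-m)+(\hat m-m)\otimes m.$$
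Apply the previous bound to $1_B$, to each $G(x_i,\cdot)$, and to $m(B)^{-1}\int G(\cdot,y)\,dy$. The resulting error is at most $C\varepsilon V(z)^2$, with probability at least $1-2(M+2)e^{-t}$.

The integrands of $s_\mu$, $\Theta_\mu$ and $\Gamma_\mu$ are bounded by $CV^{-1}$, $CV^{-2}$ and $CV^{-5}$, respectively. So we have (5.1) and (5.2) for each fixed choice of points.

By (F1), $X$ has an $\varepsilon r$-net with at most $C\varepsilon^{-N}/v\le CM^{1+N/2}$ points. For large $C_1$, a union bound gives the estimates for all tuples of net points, with probability at least $1-\alpha$. We include in this union bound the indicator functions of the annuli
$$\{|d_z-r|\le\varepsilon r\}\quad\text{and}\quad\{|d_z-r/4|\le\varepsilon r\}$$
around net points $z$. By (F1), these annuli then have measure at most $C\varepsilon V(z)$ for both $m$ and $\hat m$.

Finally, move each parameter point to a nearest net point. Each integrand changes by at most $C\varepsilon$ times its upper bound, except where an integration variable lies in one of the corresponding annuli. So the estimates extend to all points. ∎

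Work on this event. Since $\zeta_i=Mr^2\int p(x_i,y)\,d\hat m(y)$, estimate (5.1) gives
$$\hat\lambda_j=(1+O(\varepsilon))\,\lambda_j(\hat m)\qquad(j<M). \tag{5.3}$$
By (5.1) and a covering argument, both measures satisfy $cV(x)\le\mu(B_{r/4}(x))\le\mu(B_{3r}(x))\le CV(x)$. We claim that
$$
\iint_{d(z,z')<3r}\frac{\delta u(z,z')^2}{V(z)}\,d\mu\,d\mu\le Cr^2E_\mu(u). \tag{5.4}
$$
Divide a geodesic from $z$ to $z'$ into six equal parts, and take balls of radius $r/4$ around the five interior division points. This shows that the chains $z=y_0,\dots,y_6=z'$ with steps shorter than $r$ have $\mu^{\otimes5}$-measure at least $cV(z)^5$. Average the inequality $\delta u(z,z')^2\le6\sum\delta u(y_i,y_{i+1})^2$ over these chains and integrate in $z,z'$. This proves (5.4).

Now let $(\mu,\nu)$ be $(m,\hat m)$ or $(\hat m,m)$. For $u\in L^2(\mu)$ define, at every $x\in X$,
$$Su(x)=s_\mu(x)^{-1}\int b(x,z)u(z)\,d\mu(z).$$
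Then
$$s_\mu(x)s_\mu(y)\,\delta(Su)(x,y)=\iint b(x,z_1)b(y,z_2)\,\delta u(z_1,z_2)\,d\mu\,d\mu.$$
Hence, up to factors $1+O(\varepsilon)$, the quantities $r^2E_\nu(Su)$ and $\|Su\|_\nu^2$ equal
$$
\int\Gamma_\nu\,\delta u(z_1,z_2)\,\delta u(z_3,z_4)\,d\mu^{\otimes4}\quad\text{and}\quad\int\Theta_\nu\,u(z_1)u(z_2)\,d\mu^{\otimes2}.
$$
The same is true with $\mu$ in place of $\nu$. Using (5.2), the inequality $2|ab|\le a^2+b^2$ and (5.4), we get
$$
\begin{aligned}
E_\nu(Su)&\le(1+C\varepsilon)E_\mu(Su)+C\varepsilon E_\mu(u),\\
\|Su\|_\nu^2&\ge(1-C\varepsilon)\|Su\|_\mu^2-C\varepsilon\|u\|_\mu^2 .
\end{aligned} \tag{5.5}
$$

Suppose $\Lambda=\lambda_j(\mu)$ satisfies $r^2\Lambda\le c$. Let $u$ be a unit vector in the span of the first $j+1$ eigenfunctions of $-L_\mu$. We have $Su-u=r^2L_\mu u/(qs_\mu)$ $\mu$-almost everywhere. Therefore
$$\|Su-u\|_\mu\le Cr^2\Lambda,\qquad E_\mu(Su-u)\le Cr^{-2}\|Su-u\|_\mu^2\le Cr^2\Lambda^2 .$$
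Together with (5.5) and the min-max principle, this gives
$$\lambda_j(\nu)\le\big(1+C\varepsilon+Cr\sqrt\Lambda\big)\,\lambda_j(\mu).$$
Apply this first with $\mu=m$, which Theorem B(c) permits. This shows that $j<M$ and that $r^2\lambda_j(\hat m)$ is small. Then apply it with $\mu=\hat m$. Theorem B(c) and (5.3) finish the proof. ∎

## 6. Proof of Theorem D

Use the ball kernel. Put $\lambda=\lambda_j(X)$ and choose $r$ so that $\varepsilon/r=r\sqrt{\lambda+\kappa}$. This common value is at most $\tau$. We work at scale $r$ on $X$ and at scale $r'=r-\varepsilon$ on $Y$.

On $\operatorname{supp}\pi$, the inequality $d_Y<r'$ implies $d_X<r$. Since $\psi$ is Lipschitz, for $(x,y)\in\operatorname{supp}\pi$ we have
$$Z^Y(y)\ge e^{-\beta}Z^X(x)-C(\varepsilon/r)V(x)\ge(1-C\tau)Z^X(x).$$
For $u\in L^2(X)$, let $Su(y)$ be the conditional expectation of $u(x)$ given $y$, under $\pi$. Jensen's inequality on $\pi\otimes\pi$ gives
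$$E^Y_{r'}(Su)\le(1+C\tau)E^X_r(u).$$

Next we bound $\|Su\|$ from below. Let $h(y)$ be the $\pi$-average of $u(x')$ over the set $\{(x',y'):d_Y(y,y')<r'\}$. For $(x,y)\in\operatorname{supp}\pi$, this set has measure at least $cV(x)$, and $x'\in B_r(x)$ almost everywhere on it. Conditional expectation is an orthogonal projection, so
$$\int(u(x)-Su(y))^2\,d\pi\le\int(u(x)-h(y))^2\,d\pi\le Cr^2E_r^X(u).$$
Thus $\|Su\|^2\ge e^{-\beta}\|u\|^2-Cr^2E^X_r(u)$.

The min-max principle and Theorem B(c) on $X$ now give $\lambda_j^Y(r')\le(1+C\tau)\lambda$. Inequality (3.2) on $Y$, with this same $\lambda$, yields
$$\lambda_j(Y)\le(1+C\tau)\lambda_j(X).$$
In particular, the quantity $\tau$ formed with $\lambda_j(Y)$ is at most $2\tau$. We may therefore exchange $X$ and $Y$, which gives the reverse inequality. ∎
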